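\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=25pt}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\grmod}{\operatorname{\mathsf{grmod}}}
\newcommand{\GrMod}{\operatorname{\mathsf{GrMod}}}
\newcommand{\uCM}{\operatorname{\underline{\mathsf{CM}}^{\ZZ}}}
\newcommand{\uCMz}{\operatorname{\underline{\mathsf{CM}}^{\ZZ}_0}}
\newcommand{\D}{\mathsf D}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
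\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GrAut}{GrAut}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trivial extensions beyond the Koszul case]
{Trivial extensions of Artin-Schelter regular algebras\\ beyond the Koszul case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a connected graded Artin-Schelter regular algebra of dimension $d$ and Gorenstein parameter $\ell$, and let $A=S\ltimes S_\sigma(-s)$ with $s\geq1$. Suppose that the $p$-th syzygy of the trivial $S$-module is generated in degrees greater than $(p-1)s$ for all $p$; this is automatic for $s=1$. We prove that the stable category of graded maximal Cohen-Macaulay $A$-modules is the bounded derived category of a connective proper dg algebra, and that it is the bounded derived category of a finite-dimensional algebra exactly when $\ell\leq sd$. The result is deduced from a theorem on noncommutative hypersurfaces of arbitrary degree. For $s=1$ we obtain the converse of a theorem of Ueyama, and we remove the Koszul hypothesis from his reconstruction theorem.
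\end{abstract}

\maketitle

\section{Introduction}

Forming the trivial extension by an invertible bimodule is one of the simplest ways to produce a Gorenstein algebra from a regular one (see e.g.\ \cite{FGR}). The resulting singularities are not reduced, and so they lie outside much of the theory developed for isolated singularities.

A basic problem about a graded Gorenstein algebra $A$ is to describe the stable category $\uCM(A)$ of graded maximal Cohen-Macaulay modules by a finite-dimensional algebra. For the thick subcategory $\uCMz(A)$ generated by the graded simple modules, the existence of tilting objects is well understood in dimensions zero and one \cite{Ya,BIY,IKU}. In higher dimensions there are results for special classes, such as quadrics in Koszul algebras \cite{BEH,SV,MU} (see also \cite{CLW}), and there are Hodge-theoretic obstructions \cite{Ge}.

Ueyama \cite[Theorem 1.1]{Ue} recently proved that
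\begin{equation}\label{eUe}
\uCM(S\ltimes S_\sigma(-1))\simeq \D^b(\mod ((S^{\sigma^{-1}})^!)^{\op})
\end{equation}
for every Koszul Artin-Schelter (AS) regular algebra $S$ and every $\sigma\in\GrAut(S)$, where $S^{\sigma^{-1}}$ is the Zhang twist. His proof uses a BGG correspondence, and it needs both that $S$ is Koszul and that the bimodule is generated in degree $1$. In this paper we replace these two assumptions by one inequality. It involves the number
\[
\delta_s(S):=\max\{\,ps-n \mid \Ext^p_{\GrMod S}(S_0,S_0(-n))\neq0\,\}\geq0,
\]
which can be read off from the graded Betti numbers of $S_0$. Recall that if $S$ is connected graded, every graded invertible bimodule has the form $S_\sigma(-s)$ \cite[Proposition 1.10]{Ye}.

\begin{thm}\label{tA}
Let $S$ be a connected graded AS-regular algebra of dimension $d$ and Gorenstein parameter $\ell$. Let $L=S_\sigma(-s)$ with $\sigma\in\GrAut(S)$ and $s\geq1$, and assume that $\delta_s(S)<s$.
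\begin{enumerate}
\item There is a dg algebra $E$, with finite-dimensional cohomology concentrated in degrees $\leq0$, and a triangle equivalence
\[
\uCM(S\ltimes L)\simeq\D^b(E)\quad\text{restricting to}\quad \uCMz(S\ltimes L)\simeq\per E .
\]
\item The category $\uCM(S\ltimes L)$ is triangle equivalent to $\D^b(\mod\Lambda)$ for some finite-dimensional algebra $\Lambda$ if and only if $\ell\leq sd$.
\item If $\ell\leq sd$, then $E$ is quasi-isomorphic to $\Lambda=H^0(E)$. This algebra has exactly $s$ simple modules and satisfies $\injdim_\Lambda\Lambda\leq1$. It is self-injective if $\ell=sd$.
\end{enumerate}
\end{thm}

The hypothesis $\delta_s(S)<s$ always holds if $s=1$ or $d\leq1$. For $s=1$ the answer is therefore complete, and connectedness is not needed.

\begin{thm}\label{tB}
Let $S$ be any $\NN$-graded AS-regular algebra and let $L=S_\sigma(-1)$. View $\Gamma=S^{\sigma^{-1}}$ as a dg algebra with zero differential, and let $E=\RHom_\Gamma(S_0,S_0)$ be its dg Koszul dual. Then
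\[
\uCM(S\ltimes L)\simeq\D^b(E)\quad\text{and}\quad\uCMz(S\ltimes L)\simeq\per E .
\]
Moreover, $\uCM(S\ltimes L)\simeq\D^b(\mod\Lambda)$ for some finite-dimensional algebra $\Lambda$ if and only if $S$ is Koszul.
\end{thm}

Theorem \ref{tB} contains \eqref{eUe} and gives its converse. The Koszul property is, however, only the case $s=1$ of the inequality $\ell\leq sd$. For instance, the AS-regular algebras of dimension $4$ with two generators of degree $1$ studied in \cite{LPWZ} are not Koszul, but Theorem \ref{tA} gives a finite-dimensional algebra $\Lambda$ for each of them when $s=2$ (Example \ref{e45}).

The main step is the following theorem on hypersurfaces. It makes no assumption on the singular locus.

\begin{thm}\label{tC}
Let $R$ be a connected graded AS-regular algebra of dimension $d+1$ and Gorenstein parameter $\ell(R)$. Let $f\in R$ be a homogeneous regular normal element of degree $h\geq1$, and put $A=R/(f)$. Assume that $\gldim A=\infty$ and $\delta_{h/2}(R)<h/2$. Then $\uCMz(A)$ has a silting object, and $\uCM(A)\simeq\D^b(E)$ for its dg endomorphism algebra $E$. Moreover, the following are equivalent:
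\begin{enumerate}[label=\textup{(\roman*)}]
\item $\uCM(A)\simeq\D^b(\mod\Lambda)$ for some finite-dimensional algebra $\Lambda$;
\item $\uCMz(A)$ has a tilting object;
\item $\ell(R)\leq(d+1)h/2$.
\end{enumerate}
\end{thm}

For $d=1$, condition (iii) says that the Gorenstein parameter of $A$ is non-positive. This is the criterion of Buchweitz-Iyama-Yamaura \cite{BIY} and Iyama-Kimura-Ueyama \cite{IKU}, who need no bound on $\delta_{h/2}(R)$ in that dimension; see also \cite{IL} for dg endomorphism algebras when $d=1$. For $h=2$ and $R$ Koszul, the equivalence in (i) is known from \cite{BEH,SV,MU} and \cite[Theorem 5.3]{Ue}.

Next, we extend the reconstruction theorem \cite[Theorem 1.3]{Ue} from Koszul algebras to all connected graded AS-regular algebras.

\begin{thm}\label{tD}
Let $S$ and $S'$ be connected graded AS-regular algebras, let $\sigma\in\GrAut(S)$ and $\tau\in\GrAut(S')$, and let $t\geq1$. Then
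\[
\uCM(S\ltimes S_\sigma(-1))\simeq\uCM(S'\ltimes S'_\tau(-t))
\]
as triangulated categories if and only if $t=1$ and $S^{\sigma^{-1}}\cong (S')^{\tau^{-1}}$ as graded algebras. In this case $\GrMod S\simeq\GrMod S'$.
\end{thm}

We finally comment on the hypothesis of Theorem \ref{tA}. Over an infinite field, it cannot be weakened to $\delta_s(S)\leq s$ for any $s\geq2$. For standard graded polynomial rings and $\sigma=\mathrm{id}$, it is necessary as well as sufficient for the existence of $\Lambda$ (Corollary \ref{csharp}). Without the hypothesis, we still describe $\uCM(S\ltimes L)$ as a perfect derived category (Proposition \ref{pdg}), and we show that no $\Lambda$ exists if $\ell>sd$. We do not settle the general case in which $s\geq2$, $\delta_s(S)\geq s$ and $\ell\leq sd$. In particular, we do not know whether $\delta_s(S)<s$ is necessary for every $S$ generated in degree $1$.

Section 2 fixes notation. Section 3 treats hypersurfaces and contains the proof of Theorem \ref{tC}. Section 4 relates trivial extensions to hypersurfaces and to dg algebras. The remaining theorems are proved in Section 5, and examples are given in Section 6.

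\section{Preliminaries}

We work over a field $k$. Modules are right modules, functors are $k$-linear, and $D$ is the graded $k$-dual. For a graded algebra $A$, we write $\hom_A$ and $\ext^i_A$ for Hom and Ext in $\GrMod A$, and we put $\Ext^i_A(M,N)=\bigoplus_n\ext^i_A(M,N(n))$, where $N(n)_i=N_{n+i}$. The bimodule $A_\sigma$ is $A$ with the right action twisted by $\sigma$. The Zhang twist $A^\sigma$ has the product $a*b=a\sigma^i(b)$ for $a\in A_i$, and $\GrMod A\simeq\GrMod A^\sigma$ by \cite{Zh}.

\subsection{AS-regular algebras}
We follow the conventions of \cite{Ue}.

\begin{dfn}
A noetherian $\NN$-graded algebra $A$, with $A_0$ a finite product of copies of $k$, is \emph{AS-Gorenstein of dimension $d$} if $\injdim_AA=\injdim_{A^{\op}}A=d$ and $\RHom_A(-,A)[d]$ gives a bijection between the isomorphism classes of graded simple right modules and of graded simple left modules. It is \emph{AS-regular} if also $\gldim A=d$.
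\end{dfn}

A graded simple module $Y$ lives in one degree, denoted by $\deg Y$. We put
\[
\kappa Y:=D\Ext^d_A(Y,A),\qquad \ell_Y(A):=\deg\kappa Y-\deg Y .
\]
Then $\kappa$ permutes the graded simple modules and commutes with degree shifts. For finitely generated graded projective modules $P$ there is a natural isomorphism
\begin{equation}\label{ekappa}
\ext^d_A(Y,P)\cong D\hom_A(P,\kappa Y).
\end{equation}
If $A$ is connected graded, then $\ell_Y(A)$ is the Gorenstein parameter $\ell(A)$.

\begin{lem}\label{lkos}
Let $S$ be AS-regular of dimension $d$. Then $\delta_1(S)=0$ and $\ell_Y(S)\geq d$ for all $Y$. Moreover, $S$ is Koszul if and only if $\ell_Y(S)=d$ for all $Y$.
\end{lem}

\begin{proof}
Let $P_\bullet$ be the minimal projective resolution of a simple module $Y$ of degree $0$, and let $n$ be the degree of a minimal generator of $P_p$. Minimality gives $n\geq p$, so $\delta_1(S)=0$. The complex $\Hom_S(P_\bullet,S)$ is the minimal resolution of a simple left module of degree $-\ell_Y(S)$. Hence $P_d$ is generated in degree $\ell_Y(S)$, and $-n\geq d-p-\ell_Y(S)$. Thus $p\leq n\leq p+\ell_Y(S)-d$, and the assertions follow.
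\end{proof}

\subsection{Maximal Cohen-Macaulay modules}
Let $A$ be AS-Gorenstein of dimension $d$. A module $M\in\grmod A$ is \emph{maximal Cohen-Macaulay} (MCM) if $\Ext^i_A(M,A)=0$ for all $i>0$. The stable category $\uCM(A)$ is Hom-finite and Krull-Schmidt, and we write $\Hom$ without a subscript for its morphisms. We use the following facts from \cite{Bu}.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=32pt]
\item $\uCM(A)$ is triangle equivalent to the quotient of $\D^b(\grmod A)$ by the perfect complexes. Thus every $M\in\grmod A$ is an object of $\uCM(A)$, and $\Omega M\cong M[-1]$.
\item $\Hom(M,N[j])\cong\ext^j_A(M,N)$ for $M,N\in\grmod A$ and $j>d$.
\item If $M$ is MCM, then $\Hom(M,N[j])$ is the $j$-th cohomology of $\hom_A(F,N)$, where $F$ is a complete resolution of $M$. If $M$ has no projective summand, then $F$ can be chosen minimal, and so $\Hom(M,Y[j])\cong\hom_A(\Omega^jM,Y)$ for every graded simple module $Y$.
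\end{enumerate}
As in the introduction, $\uCMz(A)$ is the thick subcategory generated by the graded simple modules.

\subsection{Silting objects and dg algebras}
An object $T$ of a triangulated category is \emph{silting} if it generates the category as a thick subcategory and $\Hom(T,T[n])=0$ for $n>0$. It is \emph{tilting} if this vanishing holds for all $n\neq0$.

For a dg algebra $E$, let $\D(E)$ be its derived category \cite{Ke1}, let $\per E=\thick(E)$, and let $\D^b(E)$ consist of the dg modules with finite-dimensional total cohomology. Suppose that $E\in\D^b(E)$ and $H^{>0}(E)=0$. Then $\D^b(E)$ has the standard t-structure $(\D^{\leq0},\D^{\geq0})$, with heart $\mod H^0(E)$. If also $H^{<0}(E)=0$, then $E$ is quasi-isomorphic to $H^0(E)$ and $\D^b(E)\simeq\D^b(\mod H^0(E))$.

\section{Stable categories of noncommutative hypersurfaces}

In this section, $R$ is an $\NN$-graded AS-regular algebra of dimension $d+1$, not necessarily connected, and $f\in R$ is a homogeneous regular normal element of degree $h\geq1$. We put
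\[
A=R/(f),\quad s=h/2,\quad\delta=\delta_s(R),\quad\cC=\uCM(A),\quad\cC_0=\uCMz(A).
\]
Rees's lemma gives isomorphisms of graded vector spaces $\Ext^{i+1}_R(M,R)\cong\Ext^i_A(M,A)(h)$ for $M\in\grmod A$, and $A$ is AS-Gorenstein of dimension $d$; see \cite[Section 3]{Le} and \cite[Proposition 2.4]{Ue}. Hence $M$ is MCM if and only if $\projdim_RM\leq1$, and $\ell_Y(A)=\ell_Y(R)-h$. We set
\[
\varepsilon_Y:=\ell_Y(R)-(d+1)s=\ell_Y(A)-(d-1)s .
\]

\subsection{Shifted simple modules}
A \emph{shifted simple} is a pair consisting of a graded simple module $Y$ and an integer $j$. We denote it by $Z=Y[j]$ and regard it as an object of $\cC$. We define
\[
\hgt Z:=\deg Y-js\in\tfrac12\ZZ,\qquad Z^\dagger:=(\kappa Y)[j+d-1].
\]
The map $Z\mapsto Z^\dagger$ is a bijection on shifted simples, and $\hgt Z^\dagger=\hgt Z+\varepsilon_Y$.

\begin{lem}\label{lvan}
\begin{enumerate}
\item If $j'\equiv j \pmod 2$, then $Y[j]$ is isomorphic in $\cC$ to a shifted simple $Y'[j']$ of the same height.
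\item If $\hgt Z-\hgt Z'>\delta$, then $\Hom(Z,Z')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The bimodule $Rf$ is invertible, so $Y\mapsto Y^+:=Y\otimes_RRf$ permutes the graded simple modules and raises degrees by $2s$. The sequence $0\to Rf\to R\to A\to0$ gives a triangle
\[
Y^+[1]\to Y\otimes^{\mathrm L}_RA\to Y\to Y^+[2]
\]
in $\D^b(\grmod A)$. Its second term is perfect, so $Y\cong Y^+[2]$ in $\cC$. This proves (1).

The triangle also gives an exact sequence
\[
\ext_A^{j-2}(Y^+,Y')\to\ext_A^j(Y,Y')\to\ext_R^j(Y,Y').
\]
By induction on $j$ and the definition of $\delta$, we see that $\ext^j_A(Y,Y')\neq0$ implies $\deg Y-\deg Y'+js\leq\delta$. To prove (2), we may assume by (1) that $Z=Y$ and $Z'=Y'[j]$ with $j>d$. The claim then follows from (B2).
\end{proof}

For $t\in\frac12\ZZ$, let $W_t$ be the direct sum of the finitely many shifted simples $Y[j]$ of height $t$ with $j\in\{0,1\}$. By Lemma \ref{lvan}(1), every shifted simple of height $t$ lies in $\add W_t$, and $\add W_t[1]=\add W_{t-s}$. Hence $W:=\bigoplus_{0\leq t<s}W_t$ satisfies $\thick(W)=\cC_0$.

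The next lemma is a special case of Auslander-Reiten duality (cf.\ \cite{IKU}). We include a proof of the form we need.

\begin{lem}\label{ldual}
For every shifted simple $Z$ and every $M\in\cC$, there is an isomorphism of vector spaces $\Hom(Z,M)\cong D\Hom(M,Z^\dagger)$.
\end{lem}

\begin{proof}
We may assume that $Z=Y$. Take a minimal complete resolution $F$ whose cycles $K^i$ satisfy $K^0[d+1]\cong M$. From the sequences $0\to K^i\to F^i\to K^{i+1}\to0$ we get $\ext^j_A(Y,K^i)=0$ for $j<d$, by dimension shifting. We also get exact sequences
\[
0\to\ext^d_A(Y,K^i)\to\ext^d_A(Y,F^i)\xrightarrow{\alpha_i}\ext^d_A(Y,K^{i+1})\to\ext^{d+1}_A(Y,K^i)\to0 .
\]
The composite of $\alpha_i$ with the injection into $\ext^d_A(Y,F^{i+1})$ vanishes, by \eqref{ekappa} and minimality. So $\alpha_i=0$ for all $i$. Using (B2), \eqref{ekappa} and (B3), we obtain
\begin{align*}
\Hom(Y,M)&\cong\ext^{d+1}_A(Y,K^0)\cong\ext^d_A(Y,K^1)\cong\ext^d_A(Y,F^1)\\
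&\cong D\hom_A(F^1,\kappa Y)\cong D\Hom(K^2,\kappa Y).
\end{align*}
Since $K^2\cong M[1-d]$, the last space is $D\Hom(M,Y^\dagger)$.
\end{proof}

For $M\in\cC$, we define
\[
B(M):=\{t\in\tfrac12\ZZ\mid\Hom(M,W_t)\neq0\}.
\]
Suppose that $M$ is an MCM module with no projective summand. By (B3), $B(M)$ consists of the degrees of the minimal generators of $M$, together with the numbers $n-s$, where $n$ runs over the degrees of the minimal generators of $\Omega M$. In particular, $B(M)$ is finite. Since finitely generated graded modules are bounded below, we also obtain:
\begin{equation}\label{elow}
\text{for each $M\in\cC$ there is $a$ such that $\Hom(N,M)=0$ whenever $B(N)\subset(-\infty,a]$.}
\end{equation}

The following lemma splits an object at a gap in $B(M)$. Its proof uses the matrix factorization attached to $M$ (cf.\ \cite{Ei,CCKM,MU}).

\begin{lem}\label{lsplit}
Let $M\in\cC$, and suppose that $B(M)\cap(a,b]=\emptyset$, where $b\geq a+2s$. Then there is a triangle $M'\to M\to M''\to M'[1]$ with $B(M')\subset(-\infty,a+s]$ and $B(M'')\subset(b,\infty)$.
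\end{lem}

\begin{proof}
We may assume that $M$ is MCM with no projective summand. Write $M=P_0/P_1$, where $P_0\to M$ is a projective cover over $R$. Then $P_1$ is projective over $R$, and there is an exact sequence
\[
0\to P_0f\to P_1\to\Omega M\to0 .
\]
The minimal generators of $P_0$ have degree $\leq a$ or $>b$. By the exact sequence, those of $P_1$ have degree $\leq a+2s$ or $>b+s$.

Let $P_0'\subset P_0$ be generated by the elements of degree $\leq a$, and let $P_1'\subset P_1$ be generated by the elements of degree $\leq a+2s$. Both are direct summands. Since $P_0'$ contains every element of $P_0$ of degree $\leq b$, we have $P_0'f\subset P_1'\subset P_0'$. If $x\in P_1\cap P_0'$, then $xf\in P_1'$. As $P_1/P_1'$ is projective and $f$ is regular, this gives $x\in P_1'$.

It follows that $M':=P_0'/P_1'$ is an $A$-submodule of $M$, and that $M'':=M/M'$ has the resolution $0\to P_1/P_1'\to P_0/P_0'\to M''\to0$ over $R$. So $M'$ and $M''$ are MCM. The module $M'$ is generated in degrees $\leq a$ and has a first syzygy over $A$ generated in degrees $\leq a+2s$. The module $M''$ is generated in degrees $>b$ and has a first syzygy generated in degrees $>b+s$. The bounds on $B(M')$ and $B(M'')$ follow.
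\end{proof}

\subsection{From silting objects to equivalences}
Let $T\in\cC$. There are a dg algebra $E$ and a triangle functor $\Phi\colon\cC\to\D(E)$ with $\Phi(T)=E$ which induces isomorphisms
\begin{equation}\label{ePhi}
\Hom(T,M[j])\xrightarrow{\ \sim\ }H^j(\Phi M)\qquad(M\in\cC,\ j\in\ZZ).
\end{equation}
For example, one can identify $\cC$ with the homotopy category of complete resolutions, and let $\Phi$ be the Hom complex out of $T$. The next theorem holds for any such pair $(E,\Phi)$, and it needs no bound on $\delta$.

\begin{thm}\label{tequiv}
If $T$ is a silting object of $\cC_0$, then $\Phi$ is an equivalence $\cC\simeq\D^b(E)$, and it restricts to an equivalence $\cC_0\simeq\per E$.
\end{thm}

\begin{proof}
\emph{Step 1.} We claim that there is a constant $c\geq0$, independent of $M\in\cC$, such that every element of either of the sets
\[
B(M)\quad\text{and}\quad\{js\mid H^j(\Phi M)\neq0\}
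\]
is within distance $c$ of an element of the other.

By Lemma \ref{ldual}, we may replace $B(M)$ by $B'(M)=\{t\mid\Hom(W_t,M)\neq0\}$. The object $T$ is a summand of an iterated extension of objects $W_t$ with $|t|\leq c_1$, for some $c_1$. So $\Hom(T[-j],M)\neq0$ implies $t+js\in B'(M)$ for some $|t|\leq c_1$. Likewise, $W$ is a summand of an iterated extension of objects $T[n]$ with $|n|\leq c_2$. If $t\in B'(M)$ and $is\leq t<(i+1)s$, then $\Hom(W[-i],M)\neq0$. Hence $H^j(\Phi M)\neq0$ for some $j$ with $|j-i|\leq c_2$. This proves the claim.

In particular, $\Phi$ takes values in $\D^b(E)$. By \eqref{ePhi} and d\'evissage, $\Hom(N,M)\to\Hom_{\D(E)}(\Phi N,\Phi M)$ is bijective for all $N\in\cC_0$ and $M\in\cC$. Since $\cC_0$ is idempotent complete, $\Phi$ induces $\cC_0\simeq\per E$.

\emph{Step 2.} For $N\in\cC$ and $n\in\ZZ$, there is a triangle $N'\to N\to N''\to N'[1]$ with $N'\in\cC_0$ and $\Phi N''\in\D^{\leq-n}$. Indeed, if $\Phi N\in\D^{\leq j}$, choose a morphism $T^{\oplus m}[-j]\to N$ which is surjective on $H^j\Phi$. As $T$ is silting, $\Phi$ sends its cone into $\D^{\leq j-1}$. Now iterate and use the octahedral axiom. In the same way, each $V\in\D^b(E)$ receives a morphism from an object of $\per E$ whose cone lies in $\D^{\leq-n}$.

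\emph{Step 3.} We show that $\Phi$ is fully faithful. Fix $N,M\in\cC$, and take the triangle of Step 2 with $n\gg0$. By Step 1, $B(N'')\subset(-\infty,c-ns]$. So \eqref{elow} gives $\Hom(N''[i],M)=0$ for $i=0,-1$. The corresponding spaces in $\D(E)$ vanish because $\Phi M$ is bounded below. Therefore
\[
\Hom(N,M)\cong\Hom(N',M)\cong\Hom_{\D(E)}(\Phi N',\Phi M)\cong\Hom_{\D(E)}(\Phi N,\Phi M).
\]

\emph{Step 4.} We show that $\Phi$ is dense. Let $V\in\D^b(E)$, and choose $u$ with $V\in\D^{\geq u}$. Put $b=us-c-1$, and fix an integer $v$ with $vs\leq b-c$.

For $n\gg0$, Step 2 gives $N\in\cC_0$ and a morphism $\Phi N\to V$ which is bijective on $H^j$ for all $j\geq2-n$. Thus $H^j(\Phi N)=0$ for $2-n\leq j<u$. By Step 1, $B(N)$ avoids $(a,b]$, where $a=(1-n)s+c$. Lemma \ref{lsplit} gives a triangle $M'\to N\to M''\to M'[1]$ with $B(M')\subset(-\infty,a+s]$ and $B(M'')\subset(b,\infty)$. By Step 1 again, $\Phi M''\in\D^{\geq v}$, and $\Phi M'\in\D^{\leq v-1}$ since $n\gg0$. Hence $\Phi M''\cong\tau_{\geq v}\Phi N\cong\tau_{\geq v}V\cong V$.
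\end{proof}

\subsection{Existence of silting and tilting objects}
We construct $T$ by universal extensions. This method goes back to Bongartz \cite{Bo} and Dlab-Ringel \cite{DR}; see also \cite{HP}.

\begin{thm}\label{texist}
Assume that $\delta<s$. Then $\cC_0$ has a silting object $T$ with the following properties.
\begin{enumerate}
\item If $\varepsilon_Y\leq0$ for all $Y$, then $T$ is tilting, and $\Lambda=\End(T)$ satisfies $\injdim_\Lambda\Lambda\leq1$.
\item If $\varepsilon_Y=0$ for all $Y$, then $\Lambda$ is self-injective.
\end{enumerate}
If $s=1$, then one can take $T=W_0$.
\end{thm}

\begin{proof}
Let $t_0<\dots<t_m$ be the elements of $\frac12\ZZ\cap[0,s)$, and put $V_i=W_{t_i}$. By Lemma \ref{lvan}(2), $\Hom(V_i,V_j[n])=0$ whenever $t_i-t_j+ns>\delta$. Since $\delta<s$, this gives
\begin{equation}\label{edir}
\Hom(V_i,V_j[n])=0\quad\text{if $n\geq2$, or if $n=1$ and $i\geq j$.}
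\end{equation}
Fix $i$ and put $U_{i,i}=V_i$. For $j=i+1,\dots,m$, define $U_{i,j}$ by a triangle
\[
V\to U_{i,j}\to U_{i,j-1}\xrightarrow{g}V[1],
\]
where $V\in\add V_j$ and every morphism $U_{i,j-1}\to V_j[1]$ factors through $g$.

We claim that $\Hom(U_{i,j},V_q[1])=0$ for all $q\leq j$. For $j=i$ this is \eqref{edir}. For $j>i$, we have $\Hom(V,V_q[1])=0$ by \eqref{edir}. So every morphism $U_{i,j}\to V_q[1]$ comes from a morphism $U_{i,j-1}\to V_q[1]$. The latter is zero by induction if $q<j$, and it factors through $g$ if $q=j$. The claim follows.

Put $T=\bigoplus_iU_{i,m}$. Then $T$ is an iterated extension of objects of $\add W$. The claim and \eqref{edir} give $\Hom(T,W[n])=0$ for all $n\geq1$. Equivalently,
\begin{equation}\label{eT}
\Hom(T,Z)=0\quad\text{for every shifted simple $Z$ with $\hgt Z<0$.}
\end{equation}
Hence $\Hom(T,T[n])=0$ for $n\geq1$. Descending induction on $i$ shows that $V_i\in\thick(T)$, so $T$ is silting in $\cC_0$. If $s=1$, then all heights are integers and $T=W_0$.

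Now assume that $\varepsilon_Y\leq0$ for all $Y$. If $\hgt Z<0$, then $\hgt Z^\dagger<0$, so $\Hom(Z,T)\cong D\Hom(T,Z^\dagger)=0$ by Lemma \ref{ldual} and \eqref{eT}. Thus $\Hom(W[n],T)=0$ for $n\geq1$, and $T$ is tilting. By Theorem \ref{tequiv}, we may identify $\cC$ with $\D^b(\mod\Lambda)$ and $T$ with $\Lambda$.

Let $Z$ be a shifted simple which is nonzero in $\cC$ and has height in $[0,s)$. Write $Z=Z_1^\dagger$. Then $\Hom(Z_1,Z)\cong D\End(Z)\neq0$, so $\hgt Z_1\leq\hgt Z+\delta<2s$. By \eqref{eT}, $Z_1\in\D^{\leq1}$. Hence, for $X\in\mod\Lambda$,
\[
\Hom(X,Z[i])\cong D\Hom(Z_1[i],X)=0\qquad(i\geq2).
\]
It follows that $\Hom(X,T[i])=0$ for $i\geq2$, which proves (1). In case (2), we have $\hgt Z_1=\hgt Z<s$. So $Z_1\in\D^{\leq0}$, and the same vanishing holds for $i\geq1$.
\end{proof}

The converse is an adaptation of the Serre functor argument used in dimension one in \cite{BIY,IKU}. It holds for every value of $\delta$.

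\begin{prop}\label{pno}
Assume that $\varepsilon_Y\geq0$ for all $Y$, and that $\varepsilon_{Y_0}>0$ for some graded simple module $Y_0$ which is nonzero in $\cC$. Then $\cC$ is not triangle equivalent to $\D^b(\mod\Lambda)$ for any finite-dimensional algebra $\Lambda$.
\end{prop}

\begin{proof}
Suppose that $\cC=\D^b(\mod\Lambda)$. For $N\neq0$, let $u(N)$ be the largest $j$ with $H^j(N)\neq0$. Let $Z$ be a shifted simple which is nonzero in $\cC$. Then $Z^\dagger\neq0$, since $\Hom(Z,Z^\dagger)\cong D\End(Z)$. For $i>u(Z)$ we have
\[
H^i(Z^\dagger)=\Hom(\Lambda,Z^\dagger[i])\cong D\Hom(Z[i],\Lambda)=0 .
\]
Thus $u(Z^\dagger)\leq u(Z)$.

Put $Z_0=Y_0$ and $Z_{n+1}=Z_n^\dagger$. Since $\kappa$ permutes the finitely many simple modules up to degree shift, $\kappa^nY_0$ is a degree shift of $Y_0$ for infinitely many $n$. Hence $\hgt Z_n\to\infty$. So $Z_n\cong Z_n'[-j_n]$, where $Z_n'$ is one of the finitely many nonzero summands $Y[j]$ of $W$ and $j_n\to\infty$. This gives $u(Z_n)\to\infty$, contradicting $u(Z_n)\leq u(Z_0)$.
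\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
The first assertion follows from Theorems \ref{texist} and \ref{tequiv}. Since $R$ is connected, $\varepsilon_Y=\ell(R)-(d+1)h/2$ for all $Y$. Since $\gldim A=\infty$, we have $k\neq0$ in $\cC$. Now (iii)$\Rightarrow$(ii) is Theorem \ref{texist}, (ii)$\Rightarrow$(i) is Theorem \ref{tequiv}, and (i)$\Rightarrow$(iii) is Proposition \ref{pno}.
\end{proof}

Combining Theorem \ref{tC} with Lemma \ref{lkos}, we get a complete answer for quadrics.

\begin{cor}\label{cquad}
Let $R$ be a connected graded AS-regular algebra, and let $f\in R_2$ be a regular normal element with $\gldim R/(f)=\infty$. Then $\uCM(R/(f))\simeq\D^b(\mod\Lambda)$ for some finite-dimensional algebra $\Lambda$ if and only if $R$ is Koszul.
\end{cor}

\section{Trivial extensions}

In this section, $S$ is an $\NN$-graded AS-regular algebra of dimension $d$, $L=S_\sigma(-s)$ with $s\geq1$ an integer, and $A=S\ltimes L$. Let $R=S[y;\sigma]$ be the Ore extension with $\deg y=s$ and $ya=\sigma(a)y$. Then $R$ is AS-regular of dimension $d+1$, and $A\cong R/(y^2)$ \cite[Proposition 2.8(1), Lemma 4.2]{Ue}. So Section 3 applies with $f=y^2$ and $h=2s$.

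\begin{lem}\label{linv}
\begin{enumerate}
\item A module $M\in\grmod A$ is MCM if and only if it is projective over $S$.
\item $\varepsilon_Y=\ell_Y(S)-sd$ for every graded simple module $Y$.
\item $\delta_s(R)\leq\delta_s(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon A\to L$ be the projection. The map $a\mapsto\pi(a\,\cdot\,-)$ is an isomorphism $A\cong\Hom_S(A,L)$ of graded right $A$-modules. Since $A$ is projective over $S$, we get $\Ext^i_A(M,A)\cong\Ext^i_S(M,L)$. As $L\cong S(-s)$ on the right and $\gldim S<\infty$, this proves (1). It also gives $\ell_Y(A)=\ell_Y(S)-s$, which is (2).

For (3), use the exact sequence $0\to Y_1\otimes_SR\to Y\otimes_SR\to Y\to0$, where $Y_1=Y\otimes y$ is a simple $S$-module of degree $\deg Y+s$. If $\ext^p_R(Y,Y')\neq0$, then $\ext^p_S(Y,Y')\neq0$ or $\ext^{p-1}_S(Y_1,Y')\neq0$. In both cases $ps-(\deg Y'-\deg Y)\leq\delta_s(S)$.
\end{proof}

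We now define a graded algebra $\Gamma$. Let $\Gamma^m$ be the space of matrices $(a_{ij})_{0\leq i,j<s}$ with $a_{ij}\in S_{ms+j-i}$, and put $a*b=a\,\sigma^{-m}(b)$ for $a\in\Gamma^m$. Thus $\Gamma$ is a Zhang twist of the $s$-th quasi-Veronese algebra of $S$, and $\Gamma=S^{\sigma^{-1}}$ if $s=1$. We regard $\Gamma$ as a dg algebra with zero differential.

The following description is in the spirit of known results on differential modules and orbit categories \cite{Ke2,RiZ,Han,BE}. We give a proof for our setting.

\begin{prop}\label{pdg}
There is a triangle equivalence $\uCM(A)\simeq\per\Gamma$. It sends a module $M\in\grmod A$ to $M$ itself, with differential given by multiplication by $y$. Moreover, $\per\Gamma$ consists of the dg modules with finitely generated cohomology. If $S$ is connected graded, then $K_0(\uCM(A))\cong\ZZ^s$.
\end{prop}

\begin{proof}
For $M\in\GrMod S$, put $M^m=M_{ms}\oplus\dots\oplus M_{ms+s-1}$. View its elements as row vectors, and let $x*a=x\,\sigma^{-m}(a)$ for $x\in M^m$ and $a\in\Gamma$. This defines an equivalence $\GrMod S\simeq\GrMod\Gamma$ which preserves finite generation. In particular, $\GrMod\Gamma$ has global dimension $d$.

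The relation $ay=y\sigma^{-1}(a)$ says exactly that multiplication by $y$ is a $\Gamma$-linear map of degree $1$. So $\GrMod A$ is equivalent to the category of dg $\Gamma$-modules. By Lemma \ref{linv}(1), the MCM modules correspond to the dg modules whose underlying graded module is finitely generated projective. Their exact sequences split as graded modules, so $\uCM(A)$ is the homotopy category of these dg modules.

Let $P$ be any dg module whose underlying graded module is projective. If $P$ is acyclic, then its module of cycles $K$ fits into an exact sequence $0\to K\to P\to K[1]\to0$. So $K$ is a $d$-th syzygy, hence projective, and $P$ is contractible. For general $P$, apply this to the cone of a semi-free resolution of $P$. We find that $P$ is homotopically projective. Therefore $\uCM(A)\to\D(\Gamma)$ is fully faithful.

Let $M$ be a dg module with finitely generated cohomology. Lift a projective cover $P\to H(M)$ to a morphism $P\to M$, where $P$ has zero differential. The cone has cohomology $(\Omega H(M))[1]$. By induction on $\projdim H(M)$, the module $M$ lies in the triangulated subcategory generated by the finitely generated graded projective modules. This subcategory is contained in $\per\Gamma$ and in the essential image of $\uCM(A)$, and objects of these two categories have finitely generated cohomology. So all of these categories coincide.

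Projective $A$-modules are acyclic, so $\Omega^dM[d]\cong M$ in $\D(\Gamma)$ for every $M\in\grmod A$. This identifies the image of $M$.

Finally, let $S$ be connected. The argument above shows that the classes of $S(-i)$ with $0\leq i<s$ generate $K_0(\per\Gamma)$. For $0\leq i,j<s$, the Euler characteristic of $\RHom_\Gamma(S(-i),k(-j))$ is $1$ if $i=j$ and $0$ otherwise. So these classes form a basis.
\end{proof}

In particular, every graded simple module is nonzero in $\uCM(A)$.

\section{Main results}

\subsection{Proofs of Theorems \ref{tA} and \ref{tB}}

\begin{proof}[Proof of Theorem \ref{tA}]
By Lemma \ref{linv}, we have $\delta_s(R)<s$ and $\varepsilon_Y=\ell-sd$ for all $Y$. So (1) follows from Theorems \ref{texist} and \ref{tequiv}. If $\ell\leq sd$, then the silting object is tilting. Theorem \ref{texist} then gives all of (3) except the number of simple modules, which is the rank of the Grothendieck group in Proposition \ref{pdg}. If $\ell>sd$, then Proposition \ref{pno} shows that no $\Lambda$ exists; this step does not use the bound on $\delta_s(S)$. This proves (2).
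\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
By Lemmas \ref{lkos} and \ref{linv}, we have $\delta_1(R)=0$. So $W_0=S_0\oplus S_0(-1)[1]$ is a silting object of $\uCMz(A)$ by Theorem \ref{texist}. In $\per\Gamma$ we have $S_0(-1)[1]\cong S_0$. Thus $S_0$ is silting, and Theorem \ref{tequiv} applies with $\Phi=\RHom_\Gamma(S_0,-)$.

By Lemmas \ref{lkos} and \ref{linv}, $\varepsilon_Y\geq0$ for all $Y$, with equality for all $Y$ exactly when $S$ is Koszul. The last assertion now follows from Theorem \ref{texist} and Proposition \ref{pno}.
\end{proof}

\begin{rem}\label{rE}
In Theorem \ref{tB}, totalizing the minimal projective resolution of $S_0$ over $\Gamma$ gives
\[
H^{-j}(E)\cong\bigoplus_p\ext^p_\Gamma(S_0,S_0(-p-j)).
\]
If $S$ is Koszul, then $H^0(E)$ is the Yoneda algebra $(\Gamma^!)^{\op}$, up to signs $(-1)^{pq}$ in the product. These signs are removed by rescaling the $p$-th component by $(-1)^{p(p-1)/2}$. So Theorem \ref{tB} specializes to \eqref{eUe}.
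\end{rem}

\subsection{Proof of Theorem \ref{tD}}
The proof in \cite{Ue} uses the theorem of Rouquier and Zimmermann \cite{RZ} on derived equivalences of local algebras. We use the following variant of that idea.

\begin{lem}\label{lloc}
Let $E$ be a dg algebra with finite-dimensional cohomology such that $H^{>0}(E)=0$ and $H^0(E)$ is local. Let $X\in\D^b(E)$ satisfy $\End(X)=k$ and $\Hom(X,X[j])=0$ for $j<0$. Then $X$ is a shift of the simple $H^0(E)$-module.
\end{lem}

\begin{proof}
Let $u$ and $v$ be the largest and smallest degrees in which $X$ has cohomology. Since $H^0(E)$ is local, there is a nonzero map $g\colon H^u(X)\to H^v(X)$ with simple image. The composite
\[
X\to H^u(X)[-u]\xrightarrow{g[-u]}H^v(X)[-u]\to X[v-u]
\]
induces $g$ on $H^u$, so it is nonzero. Hence $u=v$. Then $g$ is invertible because $\End(X)=k$, and so $H^u(X)$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
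Put $\Gamma=S^{\sigma^{-1}}$ and $\Gamma'=(S')^{\tau^{-1}}$. The ``if'' part follows from Proposition \ref{pdg}.

Conversely, suppose that the two categories are equivalent. Comparing Grothendieck groups gives $t=1$, so there is a triangle equivalence $\Psi\colon\per\Gamma\to\per\Gamma'$. By Theorem \ref{tB}, $\per\Gamma'\simeq\D^b(E')$ with $H^0(E')=\End_{\D(\Gamma')}(k)$. This algebra is local, since $k$ has one-dimensional cohomology and is therefore indecomposable.

The graded algebras $\Gamma$ and $\Gamma'$ are connected, so both $\Psi(\Gamma)$ and $\Gamma'$ satisfy the hypotheses of Lemma \ref{lloc}. Hence $\Psi(\Gamma)\cong\Gamma'[i]$ for some $i$. After composing $\Psi$ with a shift, we may assume that $i=0$. Then $\Psi$ induces isomorphisms of graded algebras
\[
\Gamma\cong\bigoplus_j\Hom_{\D(\Gamma)}(\Gamma,\Gamma[j])\cong\bigoplus_j\Hom_{\D(\Gamma')}(\Gamma',\Gamma'[j])\cong\Gamma' .
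\]
The last assertion follows from \cite{Zh}.
\end{proof}

\subsection{Sharpness of the hypothesis}
The obstruction below comes from curves of positive arithmetic genus. For isolated singularities, related cohomological obstructions appear in \cite{Ge}.

\begin{thm}\label{tobs}
Assume that $k$ is infinite. Let $Q=k[x_1,x_2]$ with $\deg x_i=w_i\geq1$. Let $S$ be a connected graded AS-regular algebra admitting graded algebra homomorphisms $Q\to S\to Q$ whose composite is the identity. If $s=v_1w_1+v_2w_2$ with integers $v_1,v_2\geq1$, then $\uCM(S\ltimes S(-s))$ is not triangle equivalent to $\D^b(\mod\Lambda)$ for any finite-dimensional algebra $\Lambda$.
\end{thm}

\begin{proof}
Let $\Gamma$ be as in Proposition \ref{pdg}. The subcategory $\D^b(\Gamma)\subset\per\Gamma$ consists of the objects $M$ such that $\bigoplus_j\Hom(N,M[j])$ is finite-dimensional for all $N\in\per\Gamma$. In $\D^b(\mod\Lambda)$, the same condition defines the bounded homotopy category of finitely generated injective modules, whose Grothendieck group is finitely generated. So it suffices to show that $K_0(\D^b(\Gamma))$ is not finitely generated. Restriction along $Q\to S\to Q$ shows that the corresponding group for $Q$ is a direct summand of the group for $S$. Thus we may assume that $S=Q$ and $A=Q[y]/(y^2)$.

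Let $\mathbb X$ and $\mathbb P$ be the quotient stacks by $\mathbb G_m$ of $\operatorname{Spec}A$ and $\operatorname{Spec}Q$ with the origin removed. Then $\cO_{\mathbb X}=\cO_{\mathbb P}\oplus\cO_{\mathbb P}(-s)$, where the second summand has square zero. The resulting decomposition of $\cO_{\mathbb X}^\times$ gives
\[
\Pic\mathbb X\cong\Pic\mathbb P\oplus H,\qquad H:=H^1(\mathbb P,\cO_{\mathbb P}(-s)).
\]
The \v Cech class $x_1^{-v_1}x_2^{-v_2}$ shows that $H\neq0$.

An MCM module $M$ belongs to $\D^b(\Gamma)$ if and only if multiplication by $y$ is exact on $M$ away from the origin. In that case $yM\cong M/yM$ there, up to a degree shift, and $yM$ is locally an arbitrarily high syzygy over $Q$, hence locally free. So $M\in\D^b(\Gamma)$ if and only if $M$ defines a vector bundle $\widetilde M$ on $\mathbb X$.

Let $\theta(M)\in H$ be the second component of $\det\widetilde M$. Then $\theta$ is additive on short exact sequences and vanishes on the modules $A(i)$. Hence it defines a homomorphism $K_0(\D^b(\Gamma))\to H$.

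This homomorphism is surjective. Indeed, the sections of a line bundle on $\mathbb X$ over the punctured spectrum form a graded $A$-module $M$. Over $Q$, this module is finitely generated and reflexive, hence free. So $M$ is MCM, and $\widetilde M$ is the given line bundle. Finally, a nonzero vector space over an infinite field is not a finitely generated abelian group.
\end{proof}

\begin{cor}\label{csharp}
Assume that $k$ is infinite.
\begin{enumerate}
\item Let $S=k[x_1,\dots,x_d]$ with $\deg x_i=1$, and let $s\geq1$. Then $\uCM(S\ltimes S(-s))\simeq\D^b(\mod\Lambda)$ for some finite-dimensional algebra $\Lambda$ if and only if $\delta_s(S)<s$, that is, if and only if $s=1$ or $d\leq1$.
\item For every $s\geq2$, there is a connected graded AS-regular algebra $S$ with $\delta_s(S)=s$ and $\ell\leq sd$ for which no such $\Lambda$ exists.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $\delta_s(S)=d(s-1)$ and $\ell=d\leq sd$, so the claim follows from Theorems \ref{tA} and \ref{tobs}. For (2), take $S=k[x_1,x_2]$ with degrees $1$ and $s-1$, and apply Theorem \ref{tobs}.
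\end{proof}

\section{Examples}

In this section, $k$ has characteristic $0$, and $\sigma$ is an arbitrary graded automorphism of $S$.

\begin{ex}
Let $S$ be a cubic AS-regular algebra of dimension $3$ \cite{AS}. The minimal resolution of $k$ is
\[
0\to S(-4)\to S(-3)^2\to S(-1)^2\to S\to k\to0 .
\]
Theorem \ref{tB} and Remark \ref{rE} give $\uCM(S\ltimes S_\sigma(-1))\simeq\D^b(E)$, where $H^0(E)$ and $H^{-1}(E)$ have dimension $3$ and all other cohomology vanishes. This category is not the bounded derived category of any finite-dimensional algebra. By Theorem \ref{tD}, it still determines $S^{\sigma^{-1}}$.
\end{ex}

\begin{ex}\label{e45}
(1) Let $S$ be an AS-regular algebra of dimension $4$ with resolution
\[
0\to S(-7)\to S(-6)^2\to S(-3)\oplus S(-4)\to S(-1)^2\to S\to k\to0 .
\]
Such algebras are studied in \cite{LPWZ}. One of them is the enveloping algebra of the Lie algebra with generators $u,v$ of degree $1$ and relations $[v,[u,v]]=[u,[u,[u,v]]]=0$.

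Here $\delta_2(S)=1$ and $\ell=7\leq2\cdot4$. Hence
\[
\uCM(S\ltimes S_\sigma(-2))\simeq\D^b(\mod\Lambda)
\]
for an algebra $\Lambda$ with two simple modules and $\injdim_\Lambda\Lambda\leq1$. No such equivalence exists for $S\ltimes S_\sigma(-1)$.

(2) Let $S$ be the enveloping algebra of the free nilpotent Lie algebra of class $3$ on two generators of degree $1$. It is AS-regular of dimension $5$ (see \cite{FV}), with resolution
\[
0\to S(-10)\to S(-9)^2\to S(-6)^3\to S(-4)^3\to S(-1)^2\to S\to k\to0 .
\]
Now $\delta_2(S)=1$ and $\ell=10=2\cdot5$. So $\uCM(S\ltimes S_\sigma(-2))$ is the bounded derived category of a \emph{self-injective} algebra, as in \eqref{eUe}, although $S$ has no quadratic relations.
\end{ex}

\begin{ex}
Let $S$ be a skew polynomial algebra whose variables have degrees $w_1,\dots,w_d\geq1$. Then
\[
\delta_s(S)=\sum_i\max(s-w_i,0),\qquad sd-\ell=\sum_i(s-w_i).
\]
If the first sum is less than $s$, then $\uCM(S\ltimes S_\sigma(-s))$ is the bounded derived category of a finite-dimensional algebra exactly when the second sum is non-negative. For $d=2$ this covers all $s<w_1+w_2$, and the criterion reads $w_1+w_2\leq2s$.

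Similarly, let $f\neq0$ be a weighted homogeneous polynomial of degree $h$ with no linear term, in variables of degrees $w_i\leq h/2$. If $\sum_i(1-2w_i/h)<1$, then Theorem \ref{tC} gives $\uCM(k[x_0,\dots,x_d]/(f))\simeq\D^b(\mod\Lambda)$. For the simple singularities, equivalences of this kind are due to Kajiura, Saito and Takahashi \cite{KST}. Here $f$ may have non-isolated singularities or repeated factors.
\end{ex}

\end{document}
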